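\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[text={6.5in,8.6in},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}

\title{Poincar\'e profiles of nonunimodular Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the $L^p$-Poincar\'e profile, for all $p\in[1,\infty)$ and up to multiplicative constants, of the groups $N\rtimes_\alpha\R$, where $N$ is nilpotent and the eigenvalues of $\alpha$ are nonnegative and not all zero. Up to quasi-isometry, these include all negatively curved homogeneous manifolds. The proof uses a spiderweb-like discretisation, on which paths that go up, across and down are averaged against a flow measure. The result completes the computation of these profiles for connected Lie groups. In particular, a connected Lie group is analytically thin if and only if it is algebraically thin, which answers a question of Hume, Mackay and Tessera.
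\end{abstract}
\maketitle

\section{Introduction}

Poincar\'e profiles record how good a Poincar\'e inequality can be on the finite pieces of a space. They were introduced by Hume, Mackay and Tessera \cite{HMT1} as an extension of the separation profile of Benjamini, Schramm and Tim\'ar \cite{BST}, and they are among the few known obstructions to coarse embeddings. They have been computed for all unimodular connected Lie groups \cite{HMT2}. Our aim is to compute them for the remaining ones.

For a finite graph $\Gamma$ with at least two vertices and $p\in[1,\infty)$, put
\[
\|\nabla f\|_p^p=\sum_{\{v,w\}\text{ edge}}|f(v)-f(w)|^p,
\qquad
h^p(\Gamma)=\inf_f\frac{\|\nabla f\|_p}{\|f-f_\Gamma\|_p},
\]
where $f$ ranges over the nonconstant real functions on the vertices and $f_\Gamma$ is the mean of $f$. The \emph{$L^p$-Poincar\'e profile} of a connected graph $X$ of bounded degree is
\[
\Lambda^p_X(r)=\sup\{\#\Gamma\cdot h^p(\Gamma):\ \Gamma\text{ subgraph of }X,\ \#\Gamma\le r\}.
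\]
For $p=1$ it is equivalent to the separation profile. A map $X\to Y$ is \emph{regular} if it is Lipschitz and its fibres have bounded cardinality; coarse embeddings are examples. If such a map exists, then $\Lambda_X^p(r)\le C\Lambda^p_Y(Cr+C)+C$ \cite[Th.~1]{HMT1}. The profile of a connected Lie group is therefore defined to be that of any bounded degree graph quasi-isometric to it.

A group $G$ is \emph{analytically thin} if $\Lambda^1_G(r)\le Cr^a$ for some $a<1$. A connected Lie group is \emph{algebraically thin} if its $\R$-rank is at most one, the noncompact part of a Levi factor centralises the radical, and the radical is an NC-group in the sense of Varopoulos. It is shown in \cite{HMT2} that all other connected Lie groups have profiles $r/\log r$, and that unimodular algebraically thin groups are analytically thin. Whether the latter holds without unimodularity is left open in \cite[Sect.~1.2.4]{HMT2}. The smallest undecided example given there is $\mathrm{Heis}_3\rtimes_{(1,0,1)}\R$.

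Up to quasi-isometry, the groups in question have the following form. Let $N$ be a simply connected nilpotent Lie group of dimension $n$, with Lie algebra $\fn$. Let $\alpha$ be a derivation of $\fn$ with real nonnegative eigenvalues and trace $\tau>0$, and set
\[
G=N\rtimes_\alpha\R .
\]
Let $\nu$ be the nilpotent part of $\alpha$. Fix a Jordan basis $X_1,\dots,X_n$ of $\fn$, that is, a union of chains $X,\nu X,\dots,\nu^{m-1}X$ of generalised eigenvectors with $\nu^mX=0$. Write $\lambda_i$ for the eigenvalue of $X_i$ and $h_i\ge0$ for its position in its chain, so that $X_i=\nu^{h_i}X$. We give $X_i$ the weight
\[
w_i=\begin{cases}\max\{1,\,p\lambda_i/\tau\}&\text{if }\lambda_i>0,\\ 1+h_i&\text{if }\lambda_i=0.\end{cases}
\]
An \emph{iterated bracket} is an expression $[X_{i_1},[X_{i_2},[\dots,X_{i_l}]]]$ with $1\le l\le n$, and its weight is $w_{i_1}+\dots+w_{i_l}$. We define $D(p)$ to be the largest total weight of $n$ iterated brackets whose values form a basis of $\fn$.

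The argument has three parts. The first is the choice of a family of left-invariant metrics on $N$, depending on $p$, which reflects the cheapest height at which to move in each direction. The second is a Poincar\'e inequality on finite graphs built over the unit balls of these metrics, together with test functions showing that no graph does better. The third is a general lemma which transfers an inequality valid only on a part of a graph to a genuine Poincar\'e inequality on a large subgraph. Together they give the following.

\begin{theorem}\label{thm:main}
Let $G=N\rtimes_\alpha\R$ be as above and $p\in[1,\infty)$. Then
\[
\Lambda^p_G(r)\simeq r^{1-1/D(p)}\,(\log r)^{b(p)/D(p)}\qquad\text{for large }r,
\]
where $b(p)\ge0$ is given by \eqref{eq:Db}. If $\alpha$ is diagonalisable, then $b(p)=0$ unless $\tau/p$ is an eigenvalue. If $N$ is abelian, then
\[
D(p)=\sum_{i=1}^nw_i,\qquad b(p)=\sum_{i:\ \lambda_i=\tau/p}\Bigl(\frac1p+h_i\Bigr).
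\]
\end{theorem}

\begin{corollary}\label{cor:dich}
A connected Lie group is analytically thin if and only if it is algebraically thin. Every nonunimodular algebraically thin connected Lie group is quasi-isometric to a group covered by Theorem~\ref{thm:main}.
\end{corollary}

For instance, the profile of $\mathrm{Heis}_3\rtimes_{(1,0,1)}\R$ is $r^{3/4}$ for $p<2$, $r^{3/4}(\log r)^{1/4}$ for $p=2$, and $r^{1-1/(p+2)}$ for $p>2$. Since $D(p)$ may change slope at several values of $p$, the theorem also yields new obstructions to embeddings.

\begin{corollary}\label{cor:maps}
Let $A$ and $B$ be real matrices with eigenvalues $0<a_1\le\dots\le a_n$ and $0<b_1\le\dots\le b_m$. If there is a regular map from $\R^n\rtimes_A\R$ to $\R^m\rtimes_B\R$, then $n\le m$ and
\[
\frac{a_1+\dots+a_k}{\operatorname{tr}A}\ \ge\ \frac{b_1+\dots+b_k}{\operatorname{tr}B}\qquad\forall k\in\{1,\dots,n\}.
\]
\end{corollary}

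Thus the group with eigenvalues $(1,1,8)$ does not coarsely embed into the group with eigenvalues $(1,4,4,4)$, although the latter has larger dimension and its boundary has larger conformal dimension.

The closest earlier results are these. The profiles of rank one symmetric spaces were found in \cite[Th.~12]{HMT1}, and those of their products with groups of polynomial growth in \cite[Th.~1.12]{HMT2}. Theorem~\ref{thm:main} agrees with both, logarithms included. The sharp lower bounds in those papers rely on a Poincar\'e inequality on the boundary at infinity, which is not available in our generality. Analytic thinness was obtained in \cite[Sect.~1.2.4]{HMT2} for hypercentral-by-Heintze groups, by embedding them into products.

When all $\lambda_i$ are positive, $G$ is a Heintze group, and every negatively curved homogeneous manifold is quasi-isometric to such a $G$ \cite{Hei,Co}. For these groups see also \cite[Question~8.7]{HMT2}. If $N$ is abelian and $\alpha$ is diagonalisable, Hume and Mackay \cite{HM} proved that the infimum of the exponents $p$ with $\Lambda^p_G(r)\le Cr^{1-1/p}$ is $\tau/\min_i\lambda_i$. This gives the case $k=1$ of Corollary~\ref{cor:maps} for diagonalisable matrices. As far as we know, even for those groups the profiles below this threshold had not been determined in general.

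Our main tool comes from the work of Mc~Court, Santagati and Vallarino \cite{MSV} on global Poincar\'e inequalities for balls of $N\times\R_+$. They discretise that space by a spiderweb, a notion due to \cite{CMS}, join points by paths that go up, across and down, and sum over the paths by means of a flow measure. Profiles involve the counting measure instead. Converting one measure into the other puts a price $e^{\tau k/p}$ on a step at height $k$, while such a step has size about $e^{\lambda_ik}$ in the direction $X_i$. One should therefore cross at the bottom if $\lambda_i<\tau/p$, at the top if $\lambda_i>\tau/p$, and at all heights if $\lambda_i=\tau/p$.

Several other ingredients are borrowed. The use of many heights at a critical exponent appears in \cite{HMT1}. Lemma~\ref{lem:nil} is a ball--box estimate in the spirit of \cite{NSW}, made uniform by lifting to a free nilpotent group as in \cite{Heb}. Preserving all cuts by random sampling is a standard device \cite{Ka}. The upper bound adapts the smallest ball argument for geometric separators (see \cite{HP}), and Lemma~\ref{lem:extract} uses Maz'ya's truncation \cite{Ma}.

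Section~\ref{sec:approx} introduces the discretisation and the adapted metrics. Section~\ref{sec:PI} contains the Poincar\'e inequality and the matching test functions. In Section~\ref{sec:main} we prove the transference lemma, the theorem and the corollaries.

\medskip
Constants $c,C>0$ may vary between occurrences and may depend on $N$, $\alpha$, $p$ and the Jordan basis, but never on the scale parameter $J$ introduced below. We write $A\simeq B$ if $cA\le B\le CA$, and $\#$ denotes cardinality.

\section{Approximation of the group by a spiderweb}\label{sec:approx}

\subsection{Setting and preliminary notions}
Let $|\cdot|$ be the Euclidean norm on $\fn$ for which $X_1,\dots,X_n$ is orthonormal. Determinants are computed in this basis. Lebesgue measure in exponential coordinates is a left and right Haar measure on $N$, and we write $|E|$ for the measure of $E\subset N$. The automorphism $\delta_t$ of $N$ with differential $e^{t\alpha}$ multiplies this measure by $e^{\tau t}$. The product on $G$ is $(x,t)(y,s)=(x\,\delta_ty,\,t+s)$.

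We use the left-invariant Riemannian metric on $G$ in which $\partial_t$ is a unit vector orthogonal to $N\times\{t\}$, and a left-invariant field $W\in\fn$ has length $|e^{-t\alpha}W|$ at height $t$. Let $d_G$ be its distance, and let $d_t$ be the intrinsic distance of $N\times\{t\}$.

\begin{lemma}\label{lem:nil}
Let $Y_1,\dots,Y_n$ be any basis of $\fn$, and let $B(R)$ be the open ball of radius $R$ about the identity for the left-invariant Riemannian metric on $N$ making it orthonormal. Let $V$ be the largest absolute value of the determinant of $n$ iterated brackets of the $Y_i$. The following hold with constants depending only on $n$ and $R$.
\begin{itemize}
\item[$i)$] $|B(R)|\simeq V$. Hence a ball of radius $R$ contains boundedly many points of a $1$-separated set, and is covered by boundedly many unit balls.
\item[$ii)$] Every element of $B(R)$ is a product of boundedly many factors $\exp(sY_i)$ with $|s|\le1$.
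\item[$iii)$] There are $s_1,\dots,s_m\in[-1,1]$ and indices $i_1,\dots,i_m$, depending only on $n$, such that
\[
\exp(W_1+\dots+W_n)=\exp(s_1W_{i_1})\cdots\exp(s_mW_{i_m})\qquad\forall W_1,\dots,W_n\in\fn.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $F$ be the free nilpotent Lie group of step $n$ with generators $Z_1,\dots,Z_n$ and its Carnot--Carath\'eodory distance. The homomorphism $F\to N$ given by $Z_i\mapsto Y_i$ preserves the length of horizontal curves, and every piecewise smooth curve in $N$ lifts to a horizontal one. So it maps the ball $B_F(R)$ onto $B(R)$.

The set $\log B_F(R)$ is a bounded neighbourhood of $0$. It therefore lies between two multiples of the symmetric convex hull of the iterated brackets of the $Z_i$. Consequently $\log B(R)$ lies between the same multiples of the symmetric convex hull $\mathcal P$ of the iterated brackets of the $Y_i$. Take $n$ brackets with determinant $\pm V$. Then $\mathcal P$ contains their symmetric convex hull, and by Cramer's rule every point of $\mathcal P$ has coordinates in $[-1,1]$ in this basis. This proves $|B(R)|\simeq V$, and the rest of $i)$ follows by comparing volumes.

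The compact symmetric set $\{\exp(sZ_i):|s|\le1,\ 1\le i\le n\}$ generates $F$. By Baire's theorem, every compact subset of $F$ lies in one of its powers. Applying this to the closure of $B_F(R)$ gives $ii)$. Applying it to the point $\exp(Z_1+\dots+Z_n)$, and then using the homomorphism $Z_i\mapsto W_i$, gives $iii)$.
\end{proof}

\subsection{The graph $\cW$}
Choose a maximal $1$-separated subset $Z$ of $(N,d_0)$. Choose a Borel partition $\{Q_z\}_{z\in Z}$ of $N$ such that $Q_z$ lies between the open $d_0$-balls of radii $1/2$ and $1$ about $z$. The vertices of $\cW$ at height $k\in\Z$ are the points $v=(\delta_kz,k)$ with $z\in Z$. The \emph{cell} of $v$ is $Q_v=\delta_kQ_z$, so that
\begin{equation}\label{eq:cell}
|Q_v|\simeq e^{\tau k}.
\end{equation}
Two distinct vertices are neighbours if their $d_G$-distance is at most $4$. For $x\in N$, we denote by $\pi_k(x)$ the vertex at height $k$ whose cell contains $x$.

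Projecting a geodesic to height $k$, we see that
\begin{equation}\label{eq:edge}
(x,k)\sim(x',k')\quad\Longrightarrow\quad |k-k'|\le4\ \text{ and }\ d_k(x,x')\le C.
\end{equation}
Hence $\cW$ has bounded degree. Every point of $G$ is within $3/2$ of a vertex, so $\cW$ is connected and quasi-isometric to $G$. The map $(x,k)\mapsto(\delta_1x,k+1)$ is an automorphism of $\cW$. Moreover, $\pi_k(x)$ is equal or adjacent to each of
\begin{equation}\label{eq:steps}
\pi_{k\pm1}(x)\qquad\text{and}\qquad\pi_k(x\exp W),\quad\text{where }|e^{-k\alpha}W|\le1.
\end{equation}

Unlike the cubes in \cite{MSV}, our cells need not be nested. The role of the predecessor map is played by the vertical paths $k\mapsto\pi_k(x)$, and the flow measure is $v\mapsto|Q_v|$.

\subsection{Adapted metrics on $N$}
From now on $p\in[1,\infty)$ is fixed, $J$ is a large integer, and
\[
K=\lceil e^{\tau J/p}\rceil\ \ge J.
\]

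\begin{definition}\label{def:T}
Let $T$ be the linear map of $\fn$ which sends $X_i$ to
\[
Y_i=\begin{cases}
K^{1+h_i}X_i&\text{if }\lambda_i=0,\\
KX_i&\text{if }0<\lambda_i<\tau/p,\\
KJ^{1/p+h_i}X_i&\text{if }\lambda_i=\tau/p,\\
e^{J\alpha}X_i&\text{if }\lambda_i>\tau/p.
\end{cases}
\]
Let $\varrho$ be the left-invariant Riemannian distance on $N$ for which $Y_1,\dots,Y_n$ is orthonormal. Let $B(R)$ and $V=V_J$ be as in Lemma~\ref{lem:nil}, and let $\kappa_k$ be the operator norm of $T^{-1}e^{k\alpha}$.
\end{definition}

A vector $W\in\fn$ has $\varrho$-length $|T^{-1}W|$. Hence
\begin{equation}\label{eq:compare}
\varrho\le\kappa_k\,d_k\qquad\forall k\in\Z.
\end{equation}

\begin{lemma}\label{lem:norms}
The following hold.
\begin{itemize}
\item[$i)$] $\kappa_k\le C/K$ for $-3K\le k\le0$.
\item[$ii)$] $\sum_{k=0}^Je^{-\tau k}\kappa_k^p\le CK^{-p}$. In particular, $\kappa_k\le C$ for $0\le k\le J$.
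\item[$iii)$] $\delta_1B(R)\subset B(CR)$ for every $R>0$.
\end{itemize}
\end{lemma}

\begin{proof}
The generalised eigenspaces of $\alpha$ are orthogonal and invariant under $T$, so we may consider one eigenvalue $\lambda$ at a time. Define $H$ by $HX_i=h_iX_i$. Then
\begin{equation}\label{eq:H}
a^{-H}e^{t\nu}=e^{t\nu/a}a^{-H},\qquad \|a^{-H}\|\le1\qquad\forall a\ge1,\ \forall t\in\R.
\end{equation}
It follows that, for $-3K\le k\le J$, the norm of $T^{-1}e^{k\alpha}$ on the generalised eigenspace of $\lambda$ is at most a constant times
\[
\begin{cases}
K^{-1}&\text{if }\lambda=0,\\
K^{-1}(1+|k|)^ne^{\lambda k}&\text{if }0<\lambda<\tau/p,\\
K^{-1}J^{-1/p}(1+|k|/J)^ne^{\tau k/p}&\text{if }\lambda=\tau/p,\\
(1+J-k)^ne^{-\lambda(J-k)}&\text{if }\lambda>\tau/p.
\end{cases}
\]
The last expression is at most $CK^{-1}e^{\tau k/p}e^{-c(J-k)}$. These bounds give $i)$ and $ii)$.

On the same subspace, $T^{-1}e^\alpha T$ equals $e^{\lambda}e^{\nu/a}$ for some $a\in\{1,J,K\}$. So its norm is bounded, which gives $iii)$.
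\end{proof}

By \eqref{eq:compare} and Lemma~\ref{lem:norms} $ii)$, the cells at heights $0,\dots,J$ have bounded $\varrho$-diameter. Comparing volumes, we obtain for each fixed $R$
\begin{equation}\label{eq:count}
\#\pi_k\bigl(x_0B(R)\bigr)\simeq e^{-\tau k}V\qquad\forall x_0\in N,\ 0\le k\le J.
\end{equation}

We next compute $V$. Let $\sigma$ be an $n$-tuple of iterated brackets, regarded as formal expressions in the letters $X_i$, and let $w(\sigma)$ be its total weight. Let $c(\sigma)$ be the sum of $1/p+h_i$ over all occurrences in $\sigma$ of letters with $\lambda_i=\tau/p$. Let $P_\sigma(t)$ be the determinant of $\sigma$ after each letter $X_i$ with $\lambda_i>\tau/p$ has been replaced by $e^{t\nu}X_i$. This is a polynomial in $t$. Put
\begin{equation}\label{eq:Db}
b(p)=\max\{c(\sigma)+\deg P_\sigma:\ P_\sigma\not\equiv0,\ w(\sigma)=D(p)\}.
\end{equation}

\begin{lemma}\label{lem:volume}
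For large $J$ we have $V_J\simeq K^{D(p)}J^{b(p)}$.
\end{lemma}

\begin{proof}
The determinant of $\sigma$, evaluated at $Y_1,\dots,Y_n$, is comparable in absolute value to $K^{w(\sigma)}J^{c(\sigma)}|P_\sigma(J)|$. There are finitely many $\sigma$. So it suffices to check that $D(p)$ is the largest $w(\sigma)$ for which $P_\sigma\not\equiv0$.

If the values of $\sigma$ form a basis, then $P_\sigma(0)\ne0$. Conversely, suppose that $P_\sigma\not\equiv0$ and expand it by multilinearity. We find a tuple $\sigma'$ whose values form a basis, obtained from $\sigma$ by replacing occurrences of letters with $\lambda_i>\tau/p$ by letters with the same eigenvalue. Then $w(\sigma)=w(\sigma')\le D(p)$.
\end{proof}

\section{Poincar\'e inequalities on the spiderweb}\label{sec:PI}

\subsection{Standard paths}
Let $R$ be a large constant, to be fixed in the proof of Theorem~\ref{thm:PI}. Constants may depend on $R$ unless we say otherwise. Set
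\[
\Gamma^+=\bigcup_{k=0}^J\pi_k(B(R)).
\]
By \eqref{eq:count}, $\#\Gamma^+\le CV$. Let $\Gamma$ be a finite induced subgraph of $\cW$ containing $\Gamma^+$, and let $f:\Gamma\to[0,1]$. Denote by $g(v)$ the largest value of $|f(v)-f(w)|$ over the vertices $w\in\Gamma$ equal or adjacent to $v$, and put
\[
\cE_k^p=\frac1V\sum_{v\in\Gamma\text{ at height }k}g(v)^p,\qquad \cE^p=\sum_{k\in\Z}\cE_k^p\le\frac2V\|\nabla f\|_p^p .
\]
H\"older's inequality and \eqref{eq:cell} convert the flow measure into the counting measure:
\begin{equation}\label{eq:flow}
\frac1V\int_{B(R)}g(\pi_k(x))\dd x\le C\Bigl(\frac1V\sum_{v\in\pi_k(B(R))}|Q_v|\,g(v)^p\Bigr)^{1/p}\le Ce^{\tau k/p}\cE_k,\qquad 0\le k\le J.
\end{equation}
Write $f_k=f\circ\pi_k$ on $B(R)$. Summing \eqref{eq:flow} along vertical paths gives
\begin{equation}\label{eq:vertical}
\frac1V\int_{B(R)}|f_k-f_0|\dd x\le Ce^{\tau k/p}\cE,\qquad 0\le k\le J.
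\end{equation}

For $y\in N$ and $\rho>0$ with $\rho+\varrho(e,y)\le R$, define
\[
\omega_\rho(y)=\frac1V\int_{B(\rho)}|f_0(xy)-f_0(x)|\dd x .
\]
This is nondecreasing in $\rho$. Right translation by $y$ preserves the measure and maps $B(\rho)$ into $B(\rho+\varrho(e,y))$. Hence, whenever the right-hand side is defined,
\begin{equation}\label{eq:subadd}
\omega_\rho(yz)\le\omega_\rho(y)+\omega_{\rho+\varrho(e,y)}(z).
\end{equation}

\begin{lemma}\label{lem:standard}
If $0\le k\le J$, $W\in\fn$ and $\rho+|T^{-1}W|\le R$, then
\[
\omega_\rho(\exp W)\le Ce^{\tau k/p}\bigl(\cE+|e^{-k\alpha}W|\,\cE_k\bigr).
\]
\end{lemma}

\begin{proof}
Let $m=\lfloor|e^{-k\alpha}W|\rfloor+1$. From $\pi_0(x)$ we go up to height $k$, cross through the vertices $\pi_k(x\exp(lW/m))$, $0\le l\le m$, and go down to $\pi_0(x\exp W)$. By \eqref{eq:steps}, this is a path in $\Gamma^+$ for every $x\in B(\rho)$. Each map $x\mapsto x\exp(lW/m)$ preserves the measure and sends $B(\rho)$ into $B(R)$. So we may apply \eqref{eq:vertical} to the two vertical parts and \eqref{eq:flow} to each of the $m$ horizontal steps.
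\end{proof}

\begin{lemma}\label{lem:up}
There is a constant $C_0\ge3$, independent of $R$, with the following property. If $R>C_0$, and if $\lambda_i>0$ or $h_i=0$, then
\[
\omega_{R-C_0}(\exp sY_i)\le CK\cE\qquad\forall s\in[-1,1].
\]
\end{lemma}

\begin{proof}
If $\lambda_i<\tau/p$, then $Y_i=KX_i$ and we apply Lemma~\ref{lem:standard} with $k=0$. If $\lambda_i>\tau/p$, then $e^{-J\alpha}Y_i=X_i$ and we apply it with $k=J$.

Suppose that $\lambda_i=\tau/p$. Write $X_i=\nu^hX$, where $h=h_i$ and $X$ is the first vector of the chain. Let $M=\lfloor J/n\rfloor$, and consider the pairwise disjoint sets of heights
\[
I_a=\{a,a+M,\dots,a+(n-1)M\}\subset[0,J],\qquad 0\le a<M.
\]
The polynomial $u\mapsto e^{uJ\nu}X$ has degree less than $n$, and its coefficient of $u^h$ is $J^hX_i/h!$. The $n$ points $k/J$, $k\in I_a$, lie in $[0,1]$ and are $1/(2n)$-separated. By Lagrange interpolation, $J^hX_i=\sum_{k\in I_a}c_ke^{k\nu}X$ with $|c_k|\le C$. Therefore, for each $a$,
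\[
\frac{sY_i}M=\sum_{k\in I_a}W_k,\qquad W_k=\frac{sc_kKJ^{1/p}}{M}\,e^{k\nu}X .
\]
By \eqref{eq:H},
\[
|T^{-1}W_k|\le C/J,\qquad |e^{-k\alpha}W_k|\le CKJ^{1/p-1}e^{-\tau k/p}.
\]

We write $\exp(sY_i)$ as a product of $M$ copies of $\exp(sY_i/M)$, and expand the copy with index $a$ by Lemma~\ref{lem:nil} $iii)$, using the vectors $W_k$ with $k\in I_a$. The result is a product of factors $\exp(tW_k)$ with $|t|\le1$, in which each $k$ occurs a bounded number of times. The $\varrho$-lengths of the factors add up to at most a constant $C_0\ge3$ independent of $R$. Applying \eqref{eq:subadd}, and Lemma~\ref{lem:standard} at height $k$ to each factor $\exp(tW_k)$, we get
\[
\omega_{R-C_0}(\exp sY_i)\le C\sum_{k=0}^J\bigl(e^{\tau k/p}\cE+KJ^{1/p-1}\cE_k\bigr)\le CK\cE,
\]
because $\sum_{k=0}^J\cE_k\le(J+1)^{1-1/p}\cE$.
\end{proof}

\subsection{Paths through negative heights}
The remaining directions come from nontrivial Jordan blocks with eigenvalue $0$. To move in them efficiently, one has to descend to a depth of order $K$. There are too many cells at such heights to include them all, so we select a sparse family of paths.

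\begin{lemma}\label{lem:down}
Suppose that $\lambda_i=0$, $R>3$ and $0<\varepsilon<1$. There is a set $\Gamma_i$ of at most $C_\varepsilon V$ vertices such that, for every $\Gamma\supset\Gamma^+\cup\Gamma_i$ and every $f:\Gamma\to[0,1]$,
\[
\omega_{R-3}(\exp sY_i)\le C\varepsilon+C_\varepsilon K\cE\qquad\forall s\in[-1,1].
\]
Here $C$ does not depend on $\varepsilon$.
\end{lemma}

\begin{proof}
Let $j=\lfloor J/p\rfloor$ and $F=\pi_j(B(R))$. Then $e^{\tau j}\simeq K$, and $\#F\simeq V/K$ by \eqref{eq:count}.

\emph{Step 1: a random path.} Write $X_i=\nu^{h_i}X$. Interpolating the polynomial $u\mapsto e^{uK\nu}X$ at $-1,\dots,-n$ gives
\[
Y_i=\sum_{l=1}^nc_lKe^{-lK\alpha}X,\qquad |c_l|\le C.
\]
By Lemma~\ref{lem:nil} $iii)$, $\exp(sY_i)$ is a product of boundedly many factors $\exp(s\,cKe^{-lK\alpha}X)$, where $l$ and the bounded coefficient $c$ do not depend on $s$. For $|s|\le2$, each factor can be traversed in $CK$ horizontal steps as in \eqref{eq:steps} at height $-lK$.

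We obtain a path from $\pi_j(x)$ to $\pi_j(x\exp sY_i)$ which descends vertically to height $-K$, makes at most $CK$ steps at heights not exceeding $-K$, and ascends vertically. Its vertices have the form
\[
\pi_{k_l}(x\,y_l(s)),\qquad 0\le l\le L,
\]
where $y_l$ is continuous, and neither $L\le CK$ nor the heights $k_l\le j$ depend on $(x,s)$. Each height greater than $-K$ occurs at most twice.

Let $\gamma$ be this path for $(x,s)$ uniformly distributed in $B(R-2)\times[-2,2]$. By \eqref{eq:cell} and right invariance of the measure, the $l$-th vertex of $\gamma$ equals any prescribed vertex with probability at most $Ce^{\tau k_l}/V$. So two independent copies of $\gamma$ meet with probability at most
\begin{equation}\label{eq:meet}
\frac CV\Bigl(4\sum_{k\le j}e^{\tau k}+(L+1)^2e^{-\tau K}\Bigr)\le\frac{CK}V .
\end{equation}

\emph{Step 2: sampling.} Take $m=\lceil\varepsilon^{-2}\#F\rceil$ independent copies of $\gamma$. Their endpoints lie in $F$. Say that $S\subset F$ \emph{cuts} a path if it contains exactly one of its endpoints. By Hoeffding's inequality, the proportion of copies cut by $S$ is less than $\mathbb P(S\text{ cuts }\gamma)-\varepsilon$ with probability at most $e^{-2\varepsilon^2m}$. The probability that this happens for some $S$ is at most $2^{\#F}e^{-2\#F}<1/2$. By \eqref{eq:meet} and Markov's inequality, with probability at least $1/2$ there are at most $C\varepsilon^{-2}m$ ordered pairs of copies that meet.

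Fix a sample for which both estimates hold. At most $\varepsilon m$ copies meet more than $C\varepsilon^{-3}$ others, and we discard these. Let $\Gamma_i$ be the union of the remaining paths. Then $\#\Gamma_i\le(L+1)m\le C_\varepsilon V$, and every vertex lies on at most $C_\varepsilon$ of them.

\emph{Step 3: the estimate.} Apply the cut estimate to $S=F\cap\{f>t\}$ and integrate over $t\in[0,1]$. Along each remaining path, the difference between the values of $f$ at the endpoints is at most the sum of $g$ over its set of vertices. Hence
\[
\mathbb E\,|f_j(x\exp sY_i)-f_j(x)|\le2\varepsilon+\frac{C_\varepsilon}m\sum_{v\in\Gamma_i}g(v)\le2\varepsilon+C_\varepsilon K\cE,
\]
where we used H\"older's inequality and $m\ge cV/K$. By \eqref{eq:vertical} we may pass from $f_j$ to $f_0$, and we obtain
\[
\int_{-2}^2\omega_{R-2}(\exp tY_i)\dd t\le C\varepsilon+C_\varepsilon K\cE .
\]
Finally, for $|s|\le1$ and $t\in[0,1]$, \eqref{eq:subadd} gives
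\[
\omega_{R-3}(\exp sY_i)\le\omega_{R-2}(\exp tY_i)+\omega_{R-2}(\exp(s-t)Y_i).
\]
Integrating in $t$ completes the proof.
\end{proof}

\subsection{The Poincar\'e inequality}
Let $A=\pi_0(B(1))$, so that $\#A\simeq V$. We state the inequality in the capacitary form in which it will be used.

\begin{theorem}\label{thm:PI}
For every $\beta\in(0,1)$ there is $C_\beta$ with the following property. For large $J$, there is a subgraph $\Gamma\supset A$ of $\cW$ with $\#\Gamma\le C_\beta V$ such that
\[
\#A\le C_\beta K^p\,\|\nabla f\|_p^p
\]
for every $f:\Gamma\to[0,1]$ which takes each of the values $0$ and $1$ at no fewer than $\beta\,\#A$ vertices of $A$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:nil} $ii)$, there is $m_0$ such that every $y\in B(4)$ is a product of at most $m_0$ factors $\exp(sY_i)$ with $|s|\le1$. Fix $R=m_0+C_0+6$. Given $\varepsilon$, let $\Gamma$ be the subgraph induced by $\Gamma^+$ and the sets $\Gamma_i$ of Lemma~\ref{lem:down}. By \eqref{eq:subadd} and Lemmas~\ref{lem:up} and~\ref{lem:down},
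\[
\omega_2(y)\le C\varepsilon+C_\varepsilon K\cE\qquad\forall y\in B(4).
\]
Since $\kappa_0\le C/K$, the cells of the vertices in $A$ lie in $B(2)$ for large $J$. If $f$ is as in the statement, then
\[
c\beta^2\le\frac1{V^2}\int_{B(2)}\int_{B(2)}|f_0(x')-f_0(x)|\dd x'\dd x\le\frac1V\int_{B(4)}\omega_2(y)\dd y\le C\varepsilon+C_\varepsilon K\cE .
\]
Choosing $\varepsilon$ small in terms of $\beta$, we get $K\cE\ge c_\beta$. This is the claim, because $V\cE^p\le2\|\nabla f\|_p^p$.
\end{proof}

\subsection{Optimality}
We now show that no subgraph of size much larger than $V$ has a Poincar\'e inequality with a constant much smaller than $K$.

\begin{theorem}\label{thm:upper}
There are constants $C_1,C$ such that, for large $J$, every finite subgraph $\Gamma$ of $\cW$ with $\#\Gamma\ge C_1V$ satisfies $h^p(\Gamma)\le C/K$.
\end{theorem}

\begin{proof}
Let $r=\#\Gamma$. If at least half of the vertices have height differing from the mean height by more than $K/2$, then the height function gives $h^p(\Gamma)\le C/K$. So we may assume that, for some integer $k_1$, the set $\Gamma'$ of vertices of $\Gamma$ with height in $[k_1,k_1+K]$ has at least $r/2$ elements.

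Let $\eta\in(0,1/4)$ be a small constant. It suffices to find $f:\Gamma\to[0,1]$ which takes each of the values $0$ and $1$ at least $\eta r$ times and satisfies
\begin{equation}\label{eq:goal}
\|\nabla f\|_p^p\le CrK^{-p}.
\end{equation}
We shall take $f(x,l)=\psi(x)\chi(l)$, where $\psi$ and $\chi$ have values in $[0,1]$ and $\psi$ is $1$-Lipschitz for $\varrho$. By \eqref{eq:edge} and \eqref{eq:compare},
\begin{equation}\label{eq:grad}
|f(x,l)-f(x',l')|\le C\kappa_l+|\chi(l)-\chi(l')|\qquad\text{whenever }(x,l)\sim(x',l').
\end{equation}
Define
\[
m(k)=\max_{x_0\in N}\#\{(x,l)\in\Gamma':\ l\le k,\ x\in x_0\,\delta_kB(1)\},
\]
and note that $m(k)=0$ for $k<k_1$.

\textbf{Case 1:} $m(k)\ge\eta r$ for some $k\le k_1+2K$. Take the least such $k$. After applying an automorphism of $\cW$, we may assume that $k=0$. Then all heights in $\Gamma'$ are at least $-2K$. Let $x_0$ attain $m(0)$, and set
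\[
\psi(x)=\min\{1,(2-\varrho(x_0,x))_+\},\qquad
\chi(l)=\begin{cases}\min\{1,(3+l/K)_+\}&\text{if }l\le J,\\0&\text{if }l>J.\end{cases}
\]
Then $f=1$ at no fewer than $\eta r$ vertices.

By Lemma~\ref{lem:norms} $iii)$, $B(2)\subset\delta_{-1}B(C)$. By Lemma~\ref{lem:nil} $i)$, it follows that $x_0B(2)$ is covered by boundedly many left translates of $\delta_{-1}B(1)$. Hence $f$ is nonzero at no more than $Cm(-1)\le C\eta r$ vertices of $\Gamma'$ of negative height. By \eqref{eq:count}, it is nonzero at no more than $CV$ vertices of nonnegative height. If $\eta$ is small and $C_1$ is large, $f$ therefore vanishes at $r/4$ or more vertices of $\Gamma'$.

An edge contributes to $\|\nabla f\|_p$ only if it has an endpoint $(x,l)$ with $x\in x_0B(2)$ and $-3K\le l\le J$. Moreover, $|\chi(l)-\chi(l')|\le4/K$ unless $l>J-4$. So \eqref{eq:grad}, \eqref{eq:count} and Lemma~\ref{lem:norms} give
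\[
\|\nabla f\|_p^p\le CrK^{-p}+CV\sum_{l=0}^Je^{-\tau l}\kappa_l^p+CVe^{-\tau J}\le CrK^{-p}.
\]

\textbf{Case 2:} $m(k_1+2K)<\eta r$. We may assume that $k_1=-2K$. Then the heights in $\Gamma'$ lie in $[-2K,-K]$, and fewer than $\eta r$ vertices of $\Gamma'$ lie over any unit $\varrho$-ball.

Cover $N$ by the unit $\varrho$-balls centred at the points of a maximal $1$-separated set. By Lemma~\ref{lem:nil} $i)$ and a greedy colouring, these balls split into a bounded number $C_2$ of families, in each of which the centres are at least $4$ apart. At least $r/(2C_2)$ vertices of $\Gamma'$ lie over one of the families. If $\eta\le1/(6C_2)$, we can divide that family into two subfamilies, with unions $U_1$ and $U_2$, so that at least $\eta r$ vertices of $\Gamma'$ lie over each.

Take $\psi=(1-\varrho(\cdot,U_1))_+$, which equals $1$ on $U_1$ and $0$ on $U_2$. Let $\chi$ be $1/K$-Lipschitz, equal to $1$ on $[-2K,-K]$ and to $0$ outside $(-3K,0)$. By \eqref{eq:grad} and Lemma~\ref{lem:norms} $i)$, $f$ changes by at most $C/K$ along every edge. This gives \eqref{eq:goal}.
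\end{proof}

\section{Transference and main results}\label{sec:main}

Theorem~\ref{thm:PI} controls $f$ only on the part $A$ of $\Gamma$, whereas the profile requires an inequality on a whole subgraph. The next lemma provides one, with the loss of only a constant factor. It is important that $\beta$ does not depend on $\theta$.

\begin{lemma}\label{lem:extract}
Let $\beta=2^{-p-5}$, $\theta\in(0,1]$ and $L>0$. Let $\Gamma$ be a finite graph and $A$ a set of at least four vertices with $\#A\ge\theta\,\#\Gamma$. Suppose that $\#A\le L^p\|\nabla f\|_p^p$ for every $f:\Gamma\to[0,1]$ which takes each of the values $0$ and $1$ at no fewer than $\beta\,\#A$ vertices of $A$. Then $\Gamma$ has a subgraph $\Gamma'$ with
\[
\#\Gamma'\ge\#A/2\qquad\text{and}\qquad h^p(\Gamma')\ge c/L,
\]
where $c>0$ depends only on $p$ and $\theta$.
\end{lemma}

\begin{proof}
Suppose that $h^p(\Gamma')<h$ for all induced subgraphs with at least $\#A/2$ vertices. We show that $h\ge c/L$. Consider the probability measure
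\[
\mu(S)=(1-\beta)\frac{\#(S\cap A)}{\#A}+\beta\frac{\#S}{\#\Gamma}.
\]
Every vertex has mass at least $\beta\theta/\#A$, and
\begin{equation}\label{eq:mu}
\#(S\cap A)\ge(\mu(S)-\beta)\,\#A .
\end{equation}
Put $\eta=(2h)^p\#A/(\beta\theta)$. We claim that, on each induced subgraph $S$ with $\mu(S)\ge1-2\beta$, there is a function $\varphi:S\to[0,1]$ which attains the value $1$ and satisfies
\begin{equation}\label{eq:piece}
\|\nabla\varphi\|_p^p\le2\cdot4^p\eta\,\mu(\varphi=1),\qquad
\mu(\varphi>0)\le\min\{1/2,\ 2^{p+1}\mu(\varphi=1)\},
\end{equation}
where the gradient is taken in $S$.

By \eqref{eq:mu}, $\#S\ge\#A/2$. So there is a nonconstant function $u_0$ on $S$ such that
\[
\|\nabla u_0\|_p\le h\|u_0-(u_0)_S\|_p\le2h\|u_0-a\|_p\qquad\forall a\in\R .
\]
Let $a$ be a median of $u_0$ with respect to $\mu|_S$. One of the functions $(u_0-a)_\pm$, call it $u$, is nonzero and satisfies
\[
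\|\nabla u\|_p^p\le(2h)^p\|u\|_p^p\le\eta\int_Su^p\dd\mu,\qquad\mu(u>0)\le1/2.
\]
For $k\in\Z$, set $\varphi_k=\min\{1,(2^{-k}u-1)_+\}$, and let $\Sigma=\sum_k2^{kp}\mu(\varphi_k=1)$. Since $\{\varphi_k=1\}=\{u\ge2^{k+1}\}$ and $\{\varphi_k>0\}\subset\{\varphi_{k-1}=1\}$, we have
\[
\int_Su^p\dd\mu\le4^p\Sigma<\infty,\qquad\sum_k2^{kp}\mu(\varphi_k>0)\le2^p\Sigma .
\]
The functions $2^k\varphi_k$ are nondecreasing functions of $u$ and add up to $u$. Hence
\[
\sum_k2^{kp}\|\nabla\varphi_k\|_p^p\le\|\nabla u\|_p^p\le4^p\eta\,\Sigma .
\]
It follows that there is a $k$ with $\mu(\varphi_k=1)>0$ and
\[
(4^p\eta)^{-1}\|\nabla\varphi_k\|_p^p+2^{-p}\mu(\varphi_k>0)\le2\mu(\varphi_k=1).
\]
This proves the claim.

We now build a function $f$ on $\Gamma$, starting from $f=0$. As long as $\mu(f=1)<2\beta$, apply the claim to $S=\{f<1\}$ and replace $f$ by $\max\{f,\varphi\}$ on $S$. The set $\{f=1\}$ gains the nonempty set $\{\varphi=1\}$, which is disjoint from it, so the procedure stops.

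At each step $\|\nabla f\|_p^p$ increases by at most $\|\nabla\varphi\|_p^p$. Indeed, along an edge of $S$ the new difference is at most the larger of the differences of $f$ and $\varphi$, and along an edge leaving $S$ the difference does not increase. By \eqref{eq:piece}, using the bound $1/2$ for the last step, the final function satisfies
\[
\mu(f=1)\ge2\beta,\qquad\mu(f>0)\le2^{p+2}\beta+\frac12=\frac58,\qquad\|\nabla f\|_p^p\le2\cdot4^p\eta .
\]
By \eqref{eq:mu} the hypothesis applies to $f$. It gives $\beta\theta\le2\,(8hL)^p$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We compute the profile of $\cW$. Write $D=D(p)\ge1$ and $b=b(p)\ge0$. By Lemma~\ref{lem:volume}, given a constant $C'$ and a large $r$, we can choose $J$ so that
\[
C'V_J\le r,\qquad V_J\simeq r,\qquad K\simeq r^{1/D}(\log r)^{-b/D}.
\]

Take $\beta=2^{-p-5}$ and $C'=C_\beta$. Theorem~\ref{thm:PI} and Lemma~\ref{lem:extract} give a subgraph $\Gamma'$ with $cr\le\#\Gamma'\le r$ and $h^p(\Gamma')\ge c/K$. This proves the lower bound.

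Next take $C'=C_1$. By Theorem~\ref{thm:upper}, every subgraph $\Gamma$ with a large number $r$ of vertices satisfies
\[
\#\Gamma\cdot h^p(\Gamma)\le Cr^{1-1/D}(\log r)^{b/D}.
\]
The right-hand side is nondecreasing in $r$, and subgraphs of bounded size contribute at most a constant. This proves the upper bound.

If $\alpha$ is diagonalisable, all the polynomials $P_\sigma$ are constant, and $c(\sigma)=0$ unless $\tau/p$ is an eigenvalue. If $N$ is abelian, then $V_J=|\det T|$, and the stated formulas follow from Definition~\ref{def:T}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dich}]
We use three results of \cite{HMT2}. A connected Lie group which is not algebraically thin has $\Lambda^p(r)\simeq r/\log r$ for all $p$ \cite[Th.~1.9]{HMT2}. A unimodular algebraically thin one is analytically thin \cite[Th.~1.5]{HMT2}. A nonunimodular algebraically thin one has compact Levi factor, and its radical $S$ is an NC-group of $\R$-rank one \cite[Sect.~1.2.2]{HMT2}. The last condition means that the real parts of the roots of $S$ are not all zero, and are nonnegative multiples of a single linear form $\ell$.

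It remains to treat the third case. The group is then quasi-isometric to its cocompact subgroup $S$. The maximal compact subgroup of the nilradical of $S$ is a central torus. After dividing by it, we may assume that the nilradical is simply connected. The quotient of $S$ by its nilradical has the form $\R^k\times\mathbb T^l$, and the preimage $S_1$ of $\R^k$ is closed, cocompact and simply connected. These operations preserve the quasi-isometry class and the condition on the roots.

The group $S_1$ is quasi-isometric to its triangulable shadow $S_2$ (see \cite[Sect.~2]{Co}). This is the simply connected solvable group obtained by removing the imaginary semisimple part of the adjoint action, and its roots are the real parts of those of $S_1$. All roots of $S_2$ vanish on the ideal $\fn=\ker\ell$, so $\fn$ is nilpotent by Engel's theorem. Let $\alpha$ be the restriction to $\fn$ of $\operatorname{ad}Y$, where $\ell(Y)=1$. Its eigenvalues are nonnegative and not all zero, and $S_2=N\rtimes_\alpha\R$. Theorem~\ref{thm:main} applies, and gives $\Lambda^1(r)\le Cr^a$ for every $a>1-1/D(1)$.
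\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:maps}]
Rescale so that both traces equal $1$. By Theorem~\ref{thm:main} and the monotonicity of profiles,
\[
\sum_{i=1}^n\max\{1,pa_i\}\le\sum_{j=1}^m\max\{1,pb_j\}\qquad\forall p\ge1.
\]
For $p=1$ this says that $n\le m$. With $s=1/p$, it can be rewritten as
\[
\sum_i(s-a_i)_+\le\sum_j(s-b_j)_+\qquad\forall s\in(0,1].
\]
Taking $s=b_k$, we obtain
\[
\sum_{i\le k}(b_k-a_i)\le\sum_i(b_k-a_i)_+\le\sum_{j\le k}(b_k-b_j),
\]
which is the required inequality.
\end{proof}

\begin{remark}
Suppose that $G$ is a Heintze group with $n\ge2$, and let $p=1$. Then $0<\lambda_i<\tau$ for all $i$, so $B(1)$ is the $d_0$-ball of radius $K$. Hence the separation profile of $G$ is $r^{1-1/d}$, where $d$ is the degree of polynomial growth of $N$. In particular, it does not depend on $\alpha$: the derivation is detected only by the profiles with $p>1$.
\end{remark}

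\end{document}
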